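\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Complete geodesics in closed pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed pseudo-Riemannian manifold, of any dimension and
signature, has a nonconstant complete geodesic, and even one with bounded
velocity. A closed Lorentzian $n$-manifold has either a complete lightlike
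geodesic or a compact set of complete unit spacelike vectors of Hausdorff
dimension at least $2n-3$. Examples show that the bounded geodesic cannot be
required to be closed, definite or causal. We also give a closed Lorentzian
manifold whose closed geodesics are exactly the timelike ones.
\end{abstract}
\maketitle

\section{Introduction}

An\footnote{53C22, 53C50, geodesic completeness, closed geodesics,
pseudo-Riemannian manifolds} indefinite metric on a closed manifold has
noncompact energy levels, and its geodesics may leave every compact subset of
the tangent bundle in finite time. The most basic question about its geodesic
flow is therefore which orbits, if any, are forced to stay behind.

For surfaces the answer is due to Suhr \cite{suhr}: there are always two closed
geodesics. Here \emph{closed} means that the velocity is a periodic function of
the affine parameter. Whether a closed geodesic exists in every dimension
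(\cite[Question 9.1.1]{bm}) was decided in the negative by Allout, Belkacem and
Zeghib \cite{abz}, already for Lorentzian $3$-manifolds. This left no general
existence theorem beyond dimension two. To our knowledge it was not even known,
in any dimension $n\ge3$, whether \emph{all} geodesics of a closed Lorentzian
manifold can be incomplete. For torsion-free affine connections this does
happen, on every closed connected manifold of vanishing Euler characteristic
(example \ref{Eaff}).

Our main result says that it never happens for a metric (see section
\ref{main}).

\begin{theo}
Every closed pseudo-Riemannian manifold has a nonconstant geodesic
$\gamma\colon\R\to M$ whose velocity stays in a compact subset of $TM$. In
particular it has a complete geodesic.
\end{theo}

Nothing is assumed about the dimension, signature, topology, symmetry or causal
structure. In Lorentzian signature we prove more (theorem \ref{TB}). Unless
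there is a complete lightlike geodesic, the complete unit spacelike geodesics
fill a compact set of Hausdorff dimension at least $2n-3$. This is the dimension
that a closed totally geodesic spacelike hypersurface would contribute.

The geodesic in the theorem cannot be required to be closed or definite (example
\ref{Eabz}), nor to be causal (example \ref{Esol}). We do not decide whether a
\emph{complete} closed Lorentzian manifold must have a closed geodesic
(\cite[Problem 1.2]{ac}). We do supply an example that is noted as missing in
\cite[Section 1.2]{ac}, namely one in which closed geodesics exist and are all
timelike.

The proof of the theorem is not variational. If no orbit is bounded, then some
function on $TM$ is odd under $v\mapsto-v$ and increases along all geodesics. We
show that such a function contradicts a theorem of Borsuk--Ulam type for the
light cone of a single tangent space. The delicate case is neutral signature,
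where cup products give no obstruction and an equivariant intersection number is
needed.

Section \ref{hist} recalls earlier results. Section \ref{gen} contains the
dynamical and the topological preparations. The theorems are proved in section
\ref{main}, and appendix \ref{app} gives the example with only timelike closed
geodesics.

\subsection*{Notation}

Throughout, $M$ is a closed connected manifold of dimension $n$ and $g$ is a
smooth metric of signature $(p,q)$. We assume $p,q\ge1$, the definite case being
trivial. Lorentzian means $q=1$. Put $Q(v):=g(v,v)$. Geodesics are nonconstant
and maximally extended. A geodesic is \emph{spacelike}, \emph{lightlike} or
\emph{timelike} if $Q(\dot\gamma)$ is positive, zero or negative, and
\emph{definite} if $Q(\dot\gamma)\ne0$.

We fix a $g$-orthogonal splitting $TM=E^+\oplus E^-$ with $\pm g$ positive
definite on $E^\pm$. Reversing the sign of $g$ on $E^-$ gives a Riemannian metric
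$g_R$ with norm $|\cdot|$. Thus
\begin{equation}\label{norm}
|Q(v)|\le |v|^2,\quad\text{with equality if and only if }v\in E^+\cup E^-.
\end{equation}
A geodesic is \emph{bounded} if $\sup|\dot\gamma|<\infty$. This does not depend
on the choice of $g_R$. We write $T^\times M$ for the set of nonzero tangent
vectors.

\section{Historical remarks on closed and complete geodesics}\label{hist}

Galloway \cite{gal} found on every closed Lorentzian surface a causal geodesic
which closes up as an unparameterized curve. A lightlike geodesic of this kind
may be incomplete. Closed orbits of the geodesic flow were obtained by Suhr.

\begin{theorem}[\cite{suhr}]
A closed Lorentzian surface has at least two closed geodesics, and at least one
definite closed geodesic.
\end{theorem}

In higher dimensions the known sources of complete geodesics use additional
structure. All geodesics of a closed manifold are complete if the metric is
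homogeneous \cite{mar}. The same holds for Lorentzian metrics which have constant
curvature \cite{car,kli}, are locally symmetric \cite{ah}, or admit a timelike
conformal vector field \cite{rs}. See \cite{cs} for a survey. Closed geodesics
exist on closed Lorentzian manifolds which have a somewhere timelike Killing
field \cite{fjp} or are locally symmetric \cite{all}. In general they do not.

\begin{theorem}[\cite{abz}, \cite{ac}]
There are closed Lorentzian $3$-manifolds without closed geodesics. There are
complete closed manifolds of signature $(2,4)$ without closed geodesics.
\end{theorem}

We recall one of these examples, because it shows how few bounded geodesics
there can be.

\begin{exmp}[{\cite[Section 4.2]{abz}}]\label{Eabz}
Let $e_1,e_2,h$ be a basis of the Lie algebra of $\mathrm{Sol}$ with
$[h,e_1]=e_1$, $[h,e_2]=-e_2$ and $[e_1,e_2]=0$. Give a compact quotient
$\Gamma\backslash\mathrm{Sol}$ the metric induced by
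$Q(xe_1+ye_2+zh)=y^2+2xz$. In the left invariant frame the velocity of a geodesic
satisfies
$$\dot x=y^2-xz,\qquad \dot y=-yz,\qquad \dot z=z^2 .$$
A bounded maximal solution has $z=0$, and then $y=0$. So the bounded geodesics are
the orbits of $e_1$. They are lightlike, and they are irrational lines in
$2$-tori.
\end{exmp}

The closest precedent for our topological argument concerns homogeneous spaces.
Du\v sek \cite{dus} used the degree of even maps of spheres to find a geodesic
which is the orbit of a one-parameter group; compare \cite[Section 3]{abz} for
Lie groups. That argument reduces the geodesic equation to a single tangent
space by symmetry, and it allows the resulting geodesic to be lightlike and
incomplete. We also work in one tangent space, but we use the geodesic flow over
a long time in place of the symmetry.

\section{Generalities about the geodesic flow}\label{gen}

\subsection{The arclength flow}

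Let $G$ be the geodesic spray of $g$ and put $X_v:=G_v/|v|$ on $T^\times M$. The
vector field $X$ is invariant under multiplication by positive numbers. Since $M$
is compact, $|X(\log|v|)|\le C$ for some constant $C$. Hence $X$ generates a
complete flow $\Phi$, and
\begin{equation}\label{flow}
\begin{gathered}
\Phi_t(av)=a\Phi_t v\quad(a>0),\qquad \Phi_t(-v)=-\Phi_{-t}v,\qquad
Q(\Phi_tv)=Q(v),\\
e^{-C|t|}|v|\le|\Phi_tv|\le e^{C|t|}|v| .
\end{gathered}
\end{equation}
The orbits of $\Phi$ are the velocity curves of the geodesics. The time $t$ is
the $g_R$-arclength and the affine parameter is $\int dt/|\Phi_tv|$. In
particular bounded geodesics are complete.

An \emph{invariant cone} is a closed subset of $T^\times M$ which is invariant
under $\Phi$ and under multiplication by positive numbers. The next lemma adapts
a standard argument on linear flows without bounded orbits (Sacker--Sell
\cite{ss}, Ma\~n\'e \cite{man}; for the Lyapunov function compare Lewowicz
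\cite{lew}).

\begin{lemma}\label{Lesc}
Let $\mathcal C$ be an invariant cone without bounded orbits. Then there are a
smooth function $L\colon T^\times M\to\R$ and a constant $A>0$ such that
\begin{enumerate}[(i)]
\item $L(av)=aL(v)$ and $|L(v)|\le A|v|$ for all $v\in T^\times M$ and all real
$a\neq0$,
\item $XL(v)>|v|$ for all $v\in\mathcal C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The unit vectors in $\mathcal C$ form a compact set and have unbounded orbits.
So there is $t_0>0$ with $\max_{|t|\le t_0}|\Phi_tv|\ge2|v|$ for all
$v\in\mathcal C$.

Fix $v\in\mathcal C$ and put $m_k:=\max_{|t|\le kt_0}|\Phi_tv|$. Applying the
last inequality at a point where $m_{k-1}$ is attained gives $m_k\ge2m_{k-1}$.
Thus $m_k\ge2^k|v|$, and $m_k$ is attained at a time $t$ with
$(k-1)t_0<|t|\le kt_0$. By \eqref{flow},
$$|\Phi_{kt_0}v|+|\Phi_{-kt_0}v|\ge e^{-Ct_0}2^k|v|.$$
Choose $k$ with $e^{-Ct_0}2^k>3$, put $T:=kt_0$ and define
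$$L(v):=\int_0^T\big(|\Phi_tv|-|\Phi_{-t}v|\big)\,dt .$$
Property (i) follows from \eqref{flow}. Property (ii) follows from
$XL(v)=|\Phi_Tv|+|\Phi_{-T}v|-2|v|$.
\end{proof}

\begin{cor}\label{Ccb}
An invariant cone contains the velocity curve of a complete geodesic if and only
if it contains a bounded orbit.
\end{cor}

\begin{proof}
Suppose there is no bounded orbit. Along an orbit in the cone $L$ is strictly
increasing, so it is nonzero somewhere. We have $XL\ge|L|/A$. Therefore $|L|$,
and with it $|\Phi_tv|$, grows exponentially in at least one time direction. In
that direction $\int dt/|\Phi_tv|$ converges. The converse was noted above.
\end{proof}

\subsection{Antipodal points on the light cone}\label{top}

Let $V=V^+\oplus V^-$ be an orthogonal sum of Euclidean spaces of dimensions
$p,q\ge1$, and let $Q(v)=|v^+|^2-|v^-|^2$. Denote the unit spheres of $V$ and
$V^\pm$ by $S$ and $S^\pm$. The product $N:=S^+\times S^-$ parameterizes the
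lightlike rays. It has projections $\pr_\pm\colon N\to S^\pm$ and the antipodal
map $-(a,b):=(-a,-b)$.

\begin{lemma}\label{Lbu}
Let $W\subset N$ be open with $W\cup(-W)=N$. Then there are no continuous maps
$u\colon S^+\to S^-$ and $w\colon S^-\to S^+$ such that, as maps defined on $W$,
$$\pr_-\simeq u\circ\pr_+\qquad\text{and}\qquad \pr_+\simeq w\circ\pr_- .$$
\end{lemma}

The count in the last step of the proof is modelled on the self-intersection
invariant of Browder and Livesay \cite{bl}.

\begin{proof}
Assume that $u$ and $w$ exist. By symmetry we may suppose $p\ge q$.

\emph{Step 1: the case $p=1$.} Here $N=\{\pm1\}^2$ and homotopic maps are equal.
So on $W$ each coordinate determines the other. But $W$ contains one of
$\pm(1,1)$ and one of $\pm(1,-1)$, and two such points agree in exactly one
coordinate. This is a contradiction. From now on let $p\ge2$.

\emph{Step 2: the degree $d$ of $w\circ u$ is $1$.} We use rational
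cohomology. Let $\alpha_0$ generate $H^{p-1}(S^+)$ and put
$\alpha:=\pr_+^*\alpha_0$. On $W$ we have $\pr_+\simeq w\circ u\circ\pr_+$, so
$(1-d)\alpha|_W=0$. Suppose $d\neq1$. Then $\alpha|_W=0$. The antipodal map sends
$\alpha$ to $\pm\alpha$, so $\alpha|_{-W}=0$ as well.

There is a nonzero class $\beta_0\in H^{q-1}(S^-)$ such that $u^*\beta_0$ is zero
or a multiple of $\alpha_0$. For $q\ge2$ any generator will do. For $q=1$ take
the indicator function of the point missed by the constant map $u$. The class
$\beta:=\pr_-^*\beta_0$ then satisfies $\beta|_W=(\pr_+^*u^*\beta_0)|_W=0$.

So $\alpha$ lifts to $H^*(N,-W)$ and $\beta$ lifts to $H^*(N,W)$. Their cup
product lifts to $H^*(N,N)=0$. But $\alpha\cup\beta\ne0$ by the K\"unneth
formula. This proves $d=1$.

\emph{Step 3: a normal form.} From $d=1$ we get $q=p$ and $\deg u=\pm1$. By
Hopf's theorem $u$ is homotopic to the restriction of a linear isometry. Use this
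isometry to identify $S^+$ and $S^-$ with one sphere $S^k$, where $k=p-1\ge1$.
There is then a homotopy $H\colon W\times[0,1]\to S^k$ from $\pr_-$ to $\pr_+$.

Cover $N$ by compact sets $A_1\subset W$ and $A_2\subset-W$, and put
$W_0:=A_1\cup(-A_2)$. Then $W_0\subset W$ and $W_0\cup(-W_0)=N$. Let
$\chi\colon N\to[0,1]$ be continuous, supported in $W$ and equal to $1$ on $W_0$.
Define $\psi_1(z):=H(z,\chi(z))$ for $z\in W$, and $\psi_1:=\pr_-$ outside $W$.
The map $\psi_1\colon N\to S^k$ is homotopic to $\pr_-$ and equals $\pr_+$ on
$W_0$.

\emph{Step 4: an intersection number.} On $P:=S^k\times S^k\times S^k$ consider
the free involution $\iota(a,c,c'):=(-a,-c',-c)$ and the invariant submanifold
$\Delta:=\{(a,-a,-a)\mid a\in S^k\}$. For a continuous map $\psi\colon N\to S^k$
define
$$\Psi\colon N\to P,\qquad \Psi(a,b):=\big(a,\ \psi(a,b),\ -\psi(-a,-b)\big).$$
Since $\Psi(-z)=\iota\Psi(z)$, we obtain a map from the closed $2k$-manifold
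$N/{\pm}$ to the $3k$-manifold $P/\iota$. Let $I(\psi)$ be its intersection number
modulo $2$ with the closed $k$-dimensional submanifold $\Delta/\iota$. A homotopy
of $\psi$ induces an equivariant homotopy of $\Psi$. Hence $I(\psi)$ depends only
on the homotopy class of $\psi$.

For $\psi=\psi_1$ the second component of $\Psi(a,b)$ equals $a$ on $W_0$, and
the third equals $a$ on $-W_0$. So $\Psi$ misses $\Delta$, and $I(\psi_1)=0$.

Now fix $e\in S^k$ and take $\psi_2(a,b):=(2b+e)/|2b+e|$, which is also homotopic
to $\pr_-$. In this case
$$\Psi(a,b)=\Big(a,\ \frac{2b+e}{|2b+e|},\ \frac{2b-e}{|2b-e|}\Big).$$
The last two components agree only for $b=\pm e$, and then both equal $b$. Thus
$\Psi^{-1}(\Delta)=\{\pm(-e,e)\}$, which is one point of $N/{\pm}$. The
differential at $(-e,e)$ sends $(\xi,\zeta)\in e^\perp\times e^\perp$ to
$(\xi,\frac23\zeta,2\zeta)$. This vector is tangent to $\Delta$ only if
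$\xi=\zeta=0$. So the intersection is transversal and $I(\psi_2)=1$. This
contradicts $\psi_1\simeq\psi_2$.
\end{proof}

We describe $S$ as the join of $S^+$ and $S^-$ through the map
$$j\colon N\times[-1,1]\to S,\qquad
j\big((a,b),s\big):=\sqrt{\tfrac{1+s}2}\;a+\sqrt{\tfrac{1-s}2}\;b .$$
It satisfies $Q(j(z,s))=s$ and $j(-z,s)=-j(z,s)$.

\begin{prop}\label{Pbu}
Let $F_t\colon S\to V\setminus\{0\}$, $0\le t\le\tau$, be a homotopy with
$F_0(v)=v$ and $Q(F_t(v))=Q(v)$ for all $t$ and $v$. Assume that
$F_\tau(S^+\cup S^-)$ is disjoint from $V^+\cup V^-$. Then the set
$$Z:=\{z\in N\mid F_\tau(j(z,s))\in V^+\cup V^-\text{ for some }s\in[-1,1]\}$$
contains a pair of antipodal points.
\end{prop}

\begin{proof}
The set $Z$ is compact. If it contains no antipodal pair, then the open set
$W:=N\setminus Z$ satisfies $W\cup(-W)=N$. Write $f^\pm_t:=F^\pm_t/|F^\pm_t|$
wherever the component $F_t^\pm$ is nonzero. By assumption
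$u:=f_\tau^-|_{S^+}$ and $w:=f_\tau^+|_{S^-}$ are defined.

The vector $F_t(j(z,0))$ is nonzero and lightlike, so both of its components are
nonzero. Hence $f^-_t(j(\cdot,0))$, $0\le t\le\tau$, is a homotopy from $\pr_-$ to
$f^-_\tau(j(\cdot,0))$. On $W$ we can continue it by $f_\tau^-(j(\cdot,s))$,
$0\le s\le1$, which ends at $u\circ\pr_+$. In the same way, using $f^+$ and
$-1\le s\le0$, we get $\pr_+\simeq w\circ\pr_-$ on $W$. This contradicts lemma
\ref{Lbu}.
\end{proof}

\section{Complete geodesics in closed manifolds}\label{main}

For $x\in M$ let $\mathcal C_x$ be the closure in $T^\times M$ of
$\bigcup_{t\in\R}\Phi_t(T_xM\setminus\{0\})$. This invariant cone consists of the
geodesics through $x$ and their limits. The theorem of the introduction holds in
the following sharper form.

\begin{theorem}\label{TA}
Let $(M,g)$ be a closed pseudo-Riemannian manifold and let $x\in M$. Then there is
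a geodesic $\gamma\colon\R\to M$ with $\dot\gamma(0)\in\mathcal C_x$ and
$$|\dot\gamma(s)|\le|\dot\gamma(0)|=1\qquad\text{for all }s\in\R .$$
\end{theorem}

Let $\Sigma:=\{v\in TM\mid Q(v)=1\}$ be the unit spacelike bundle, and let
$K\subset\Sigma$ be the set of initial vectors of complete geodesics. Hausdorff
measures refer to any Riemannian metric on $\Sigma$.

\begin{theorem}\label{TB}
Let $(M,g)$ be a closed Lorentzian $n$-manifold without complete lightlike
geodesics. Then $K$ is compact and has positive $(2n-3)$-dimensional Hausdorff
measure.
\end{theorem}

\begin{cor}
\begin{enumerate}
\item A closed pseudo-Riemannian manifold has a bounded lightlike geodesic, or its
geodesic flow has a nonempty compact invariant subset of $\{Q=\pm1\}$. In the
second case there are a recurrent definite geodesic and an invariant probability
measure on $\{Q=\pm1\}$.
\item A closed Lorentzian manifold of dimension $n\ge3$ has a bounded lightlike
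geodesic or uncountably many geometrically distinct bounded spacelike geodesics.
\end{enumerate}
\end{cor}

\begin{proof}
(1) If the geodesic of theorem \ref{TA} is definite, rescale it and take the
closure of its orbit. A flow on a compact metric space has a minimal set and an
invariant probability measure.

(2) If no lightlike geodesic is bounded, then none is complete by corollary
\ref{Ccb}, and theorem \ref{TB} applies. A countable union of orbits has Hausdorff
dimension at most $1<2n-3$.
\end{proof}

\subsection{Metrics of arbitrary signature}

\begin{proof}[Proof of theorem \ref{TA}]
Assume that $\mathcal C_x$ contains no bounded orbit, and take $L$ and $A$ from
lemma \ref{Lesc}. We use the notation of section \ref{top} with $V^\pm:=E^\pm_x$.

Choose $g_R$-metric connections on $E^+$ and $E^-$. Parallel transport for their
direct sum preserves $Q$ and the subbundles $E^\pm$. For $v\in S$ and $t\ge0$ let
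$F_t(v)\in T_xM$ be the parallel transport of $\Phi_tv$ back to $x$ along the
geodesic of $v$. This is continuous in $(t,v)$ and never zero. Moreover $F_0(v)=v$
and $Q(F_t(v))=Q(v)$.

Let $\tau\ge1$, and let $v\in S$ satisfy $F_\tau(v)\in V^+\cup V^-$. Then
$\Phi_\tau v\in E^+\cup E^-$. Put $r:=|Q(v)|^{1/2}\le1$. By \eqref{norm} we have
$|\Phi_\tau v|=r$ and $|\Phi_tv|\ge r$ for all $t$. Lemma \ref{Lesc} gives
$$\int_0^\tau|\Phi_tv|\,dt\le L(\Phi_\tau v)-L(v)\le Ar-L(v)\le2A .$$
The integral is at least $\tau r$. By \eqref{flow} it is also at least $e^{-C}$.
Therefore
\begin{equation}\label{key}
|Q(v)|^{1/2}\le\frac{2A}{\tau}\qquad\text{and}\qquad
L(v)\le\frac{2A^2}{\tau}-e^{-C}.
\end{equation}

Choose $\delta\in(0,1)$ such that $|L(j(z,s))-L(j(z,0))|<e^{-C}/2$ whenever
$z\in N$ and $|s|\le\delta$. Fix $\tau\ge1$ so large that $(2A/\tau)^2\le\delta$
and $2A^2/\tau\le e^{-C}/2$. Since $|Q|=1$ on $S^+\cup S^-$, the first inequality
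in \eqref{key} shows that proposition \ref{Pbu} applies. The two inequalities
together show that
$$L(j(z,0))<0\qquad\text{for all }z\in Z .$$
But $z\mapsto L(j(z,0))$ is odd, and $Z$ contains an antipodal pair. This is a
contradiction.

So some $v\in\mathcal C_x$ has a bounded orbit. Rescale $v$ so that
$\sup_t|\Phi_tv|=1$, and choose times $t_i$ such that $\Phi_{t_i}v$ converges to a
unit vector $v_0$. Then $v_0\in\mathcal C_x$ and $|\Phi_tv_0|\le1$ for all $t$.
The geodesic of $v_0$ has the required properties.
\end{proof}

\begin{remark}
The proof used only the relations \eqref{flow}. So theorem \ref{TA} holds for the
geodesics of every connection with $\nabla g=0$, whatever its torsion.
\end{remark}

The parallel metric cannot be dispensed with.

\begin{exmp}\label{Eaff}
Let $(M,g_R)$ be a closed Riemannian manifold with a unit vector field $Y$ and
Levi-Civita connection $\nabla^R$. Put $\vartheta:=g_R(Y,\cdot)$ and let $B$ be
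the symmetric part of $\nabla^R\vartheta$. The connection
$\nabla:=\nabla^R+(B-g_R)\otimes Y$ is torsion free. Along a geodesic of $\nabla$
the function $y:=\vartheta(\dot\gamma)$ satisfies $\dot y=|\dot\gamma|^2$. Hence
$\dot y>0$ and $\dot y\ge y^2$. No such function is defined on all of $\R$, so
every geodesic of $\nabla$ is incomplete.
\end{exmp}

\subsection{Lorentzian metrics}

Under the assumption of theorem \ref{TB}, a spacelike geodesic which escapes to
infinity approaches either the future or the past light cone. If $K$ were small,
the flux of the orbits passing from one cone to the other would vanish. Then $K$
would have to separate $\Sigma$. The idea of relating such a flux to a trapped set
of codimension two comes from Hamiltonian transport theory, see MacKay \cite{mac}.

We use two classical facts.
\begin{enumerate}[(A)]
\item A compact metric space with vanishing $m$-dimensional Hausdorff measure has
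topological dimension at most $m-1$ (\cite[Chapter VII]{hw}). Its \v Cech
cohomology therefore vanishes in degrees $\ge m$.
\item If $K$ is a compact subset of an oriented manifold $\Sigma$, then
$H_i(\Sigma,\Sigma\setminus K;\R)\cong\check H^{\dim\Sigma-i}(K;\R)$
(\cite[Section VI.8]{bre}).
\end{enumerate}

\begin{proof}[Proof of theorem \ref{TB}]
Neither the assumption nor the conclusion is affected by passing to a double
cover. So we may assume that $E^-$ is spanned by a unit vector field. Let
$\theta(v)$ be the component of $v$ along this field. On $\Sigma$ we have
$|v|^2=1+2\theta(v)^2$.

\emph{Step 1: the flow near infinity.} Apply lemma \ref{Lesc} to the cone of
lightlike vectors. By continuity and homogeneity there is $R>1$ such that
$$XL(v)>|v|\qquad\text{for all }v\in\Sigma\text{ with }|v|\ge R .$$
Put $\ell:=2AR$ and $R':=R+2C\ell$. From now on all sets are subsets of $\Sigma$.

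On $\{|L|\ge\ell\}$ we have $|v|\ge2R$. There $\theta\neq0$ and
$XL>|v|\ge|L|/A$. In particular orbits cross the levels $\{L=\pm\ell\}$
transversally and only upwards, and
$$J_v:=\{t\in\R\mid |L(\Phi_tv)|\le\ell\}$$
is a nonempty closed interval for every $v$. Define the open invariant sets
$$U^\pm:=\{v\mid \pm L(\Phi_tv)>\ell\text{ for some }t\}.$$
For $v\in U^\pm$ the norm $|\Phi_tv|$ grows exponentially as $t\to\pm\infty$, so
$v\notin K$. The sign of $\theta(\Phi_tv)$ is constant on the half-line where
$\pm L(\Phi_tv)>\ell$. Call it $\sigma^\pm(v)$. The functions
$\sigma^\pm\colon U^\pm\to\{1,-1\}$ are invariant and locally constant.

Every orbit is of one of the following two kinds.
\begin{enumerate}[(a)]
\item The orbit of $v$ avoids $\{|\cdot|\le R\}$. Then $XL>R$ and $\theta\ne0$
along it. So $v\in U^+\cap U^-$, and $\sigma^+(v)=\sigma^-(v)$ is the sign of
$\theta(v)$.
\item The orbit of $v$ meets $\{|\cdot|\le R\}$. Then $|\Phi_tv|\le R'$ for all
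$t\in J_v$.
\end{enumerate}
To see the estimate in (b), note that all times with $|\Phi_tv|\le R$ belong to
$J_v$. On a subinterval of $J_v$ on which $|\Phi_tv|\ge R$ we have
$$\Big|\frac{d}{dt}|\Phi_tv|\Big|\le C|\Phi_tv|\le C\frac{d}{dt}L(\Phi_tv).$$
So the norm varies by at most $2C\ell$ on such a subinterval.

If $v\notin U^+\cup U^-$, then $J_v=\R$ and the orbit is of kind (b), hence
bounded by $R'$. It follows that $K=\Sigma\setminus(U^+\cup U^-)$ and that $K$ is
compact.

For the rest of the proof we assume that the $(2n-3)$-dimensional Hausdorff
measure of $K$ vanishes, and derive a contradiction.

\emph{Step 2: consequences of this assumption.} Let $\lambda$ be the Liouville
form, transferred to $\Sigma$ by $g$. It is a contact form with Reeb field $G$.
Put $\Omega:=(d\lambda)^{n-1}$ and $\mu:=|v|\,\lambda\wedge\Omega$. Then
$i_X\mu=\Omega$ is exact, and the volume form $\mu$ is invariant under $\Phi$.

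Since $\dim\Sigma=2n-1$, facts (A) and (B) give
$H_i(\Sigma,\Sigma\setminus K;\R)=0$ for $i\le2$. Thus $K$ disconnects no component
of $\Sigma$, and the restriction $H^1(\Sigma;\R)\to H^1(\Sigma\setminus K;\R)$ is
onto.

Next we show that $U^+\cap U^-$ has full measure. The closed set
$D:=\{L\ge-\ell\}\setminus U^+$ is forward invariant, and it is compact by (a) and
(b). The sets $\Phi_t(D)$ all have the same measure and decrease to $K$ as
$t\to\infty$. So $\mu(D)=\mu(K)=0$. Every orbit outside $U^+$ eventually lies in
$D$. Hence $\Sigma\setminus U^+=\bigcup_{m=0}^\infty\Phi_{-m}(D)$ is a null set. So
is its image $\Sigma\setminus U^-$ under $v\mapsto-v$.

\emph{Step 3: a closed $1$-form.} Let
$$O:=\{v\in U^+\cap U^-\mid\sigma^+(v)\ne\sigma^-(v)\}.$$
This set is invariant, and it is open and closed in $U^+\cap U^-$. The sets
$$B^+:=(U^+\setminus U^-)\cup\{L\ge\ell\},\qquad
B^-:=(U^-\setminus U^+)\cup\{L\le-\ell\}$$
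are closed in $\Sigma\setminus K=U^+\cup U^-$. They are disjoint, because
$\{\pm L\ge\ell\}\subset U^\pm$. Choose a smooth function $\rho$ on
$\Sigma\setminus K$ which is $1$ near $B^+$ and $0$ near $B^-$. Put $\eta:=d\rho$
on $O$ and $\eta:=0$ on the rest of $\Sigma\setminus K$.

The support of $d\rho$ in $\Sigma\setminus K$ lies in
$U^+\cap U^-\cap\{|L|<\ell\}$. So $\eta$ is a smooth closed $1$-form on
$\Sigma\setminus K$. The orbits in $O$ are of kind (b), so $\eta$ vanishes on
$\{|\cdot|>R'\}$. The integral of $\eta$ over an orbit in $U^+\cap U^-$ is $1$ if
the orbit lies in $O$, and $0$ otherwise.

By step 2 we can write $\eta=\eta_0+d\varphi$, where $\eta_0$ is a closed form on
$\Sigma$ and $\varphi$ is a smooth function on $\Sigma\setminus K$. Let $\chi$ be a
smooth compactly supported function on $\Sigma$ which equals $1$ near $K$. The
form $\eta':=\eta-d(\chi\varphi)$ agrees with $\eta_0$ near $K$. It therefore
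extends to a closed $1$-form on $\Sigma$ with compact support. Orbits in
$U^+\cap U^-$ avoid $K$ and tend to infinity in both time directions. Hence
$\eta'$ and $\eta$ have the same integrals over them.

\emph{Step 4: the flux.} Each orbit in $U^+\cap U^-$ meets the hypersurface
$\Pi:=\{L=\ell\}\cap U^-$ exactly once, and transversally. So $\Phi$ identifies
$U^+\cap U^-$ with $\R\times\Pi$, and the measure $\mu$ with $dt\otimes|\Omega|$.
Here $|\Omega|$ is a positive smooth density on $\Pi$. Now $\Omega$ is exact and
$U^+\cap U^-$ has full measure. The theorems of Stokes and Fubini give
$$0=\int_\Sigma\eta'\wedge\Omega=\int_{U^+\cap U^-}\eta'(X)\,\mu
=\int_{\Pi\cap O}|\Omega| .$$
Since $O$ is open and invariant, it is empty.

Thus $\sigma^+$ and $\sigma^-$ fit together to a locally constant function
$\sigma$ on $\Sigma\setminus K$. For $|v|>R'$ the value $\sigma(v)$ is the sign of
$\theta(v)$. Indeed, if $|L(v)|>\ell$ this is the definition, and otherwise the
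orbit must be of kind (a). Every component of $\Sigma$ contains a whole hyperbola
$s\mapsto\cosh(s)\,a+\sinh(s)\,b$ with unit vectors $a\in E^+_x$ and $b\in E^-_x$.
So $\sigma$ takes both values on every component. This contradicts step 2, by
which $K$ disconnects no component.
\end{proof}

The assumption of theorem \ref{TB} does occur, and there need not be any complete
causal geodesic.

\begin{exmp}\label{Esol}
The metric $g=dr^2+e^{2r}dx^2-e^{-2r}dy^2$ on $\R^3$ descends to the mapping torus
of a hyperbolic automorphism of $T^2$ with eigencoordinates $x,y$. Along a
geodesic the quantities $P_x=e^{2r}\dot x$ and $P_y=e^{-2r}\dot y$ are constant,
and
$$\ddot r=P_x^2e^{-2r}+P_y^2e^{2r}.$$
If $P_y\ne0$, this equation has no solution defined on all of $\R$. If $P_y=0$,
the geodesic is tangent to $E^+=\ker dy$, so it is spacelike and bounded. Hence
all timelike and lightlike geodesics are incomplete, and $K$ is the unit circle
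bundle of $E^+$.
\end{exmp}

Together with example \ref{Eabz} this shows that in Lorentzian signature the
bounded geodesics may all be lightlike or may all be spacelike. By theorem
\ref{TB} and corollary \ref{Ccb} they are never all timelike.

\appendix

\section{A manifold whose closed geodesics are all timelike}\label{app}

The last statement fails for closed geodesics, even in constant curvature.

\begin{prop}
There is a complete closed Lorentzian $5$-manifold of constant curvature $-1$ on
which a geodesic is closed if and only if it is timelike.
\end{prop}

\begin{proof}
We use the arithmetic lattices of $SU(2,1)$ defined by division algebras of degree
three, see for instance \cite{py}. They provide a division ring
$\mathcal D\subset M_3(\C)$ and a cocompact lattice $\Gamma\subset SU(2,1)$
contained in $\mathcal D$. After passing to a subgroup of finite index, $\Gamma$
is torsion free. For $\delta\in\Gamma\setminus\{1\}$ the element
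$\delta-1\in\mathcal D$ is invertible. So $1$ is not an eigenvalue of $\delta$.

Let $\langle\cdot,\cdot\rangle$ be the invariant Hermitian form of signature
$(2,1)$ on $\C^3$. Its real part makes $\mathcal H:=\{\langle z,z\rangle=-1\}$ the
anti-de Sitter space of dimension five. The group $SU(2,1)$ acts transitively on
$\mathcal H$ with stabilizer $SU(2)$. Hence $M:=\Gamma\backslash\mathcal H$ is a
complete closed Lorentzian manifold. The timelike geodesics of $\mathcal H$ are
the curves $s\mapsto\cos(s)\,z+\sin(s)\,w$, and they are closed.

Let $c$ be a spacelike or lightlike geodesic of $\mathcal H$ which projects to a
closed geodesic. Then $c(s+T)=\delta c(s)$ for some $T>0$ and some
$\delta\in\Gamma$, and $\delta\ne1$ because $c$ is injective.

If $c$ is lightlike, then $c(s)=z+sw$ with $w\ne0$, and $\delta w=w$. If $c$ is
spacelike with unit speed, then $c(s)=e^sa+e^{-s}b$ with $a,b\neq0$. So $e^T$ and
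$e^{-T}$ are eigenvalues of $\delta$, and the third eigenvalue is $1$ because
$\det\delta=1$. In both cases $\delta$ has the eigenvalue $1$, which is impossible.
\end{proof}

\end{document}
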